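\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.2in}}
\title{Simpler approximation algorithms for the maximum weight internal spanning tree problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The maximum weight internal spanning tree (MwIST) problem is to find, in a connected graph with nonnegative vertex weights,
a spanning tree whose non-leaf vertices weigh as much as possible.
Chen, Lin, Wang, Chen and Wang proved that it can be approximated within $1/2$ in general and, by a long case analysis, within $7/12$ on claw-free graphs.
We give short proofs of both results.
The ratio $1/2$ is achieved by the better of two trees: a depth-first-search tree, and a tree optimized for the leaves of the first.
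The best of three trees achieves $2/3$ on every graph, which contains the claw-free result.
The only outside tools are the classical algorithms for weighted matching and weighted matroid intersection.
\end{abstract}

\section{Introduction}
An instance of the {\em maximum weight internal spanning tree} (MwIST) problem is a simple connected graph $G=(V,E)$
with a nonnegative rational weight $w(v)$ on each vertex $v$.
A vertex is {\em internal} in a spanning tree $T$ if its degree in $T$ is at least $2$, and is a {\em leaf} otherwise.
The weight $w(T)$ of the tree is the sum of the weights of its internal vertices, and it is to be maximized.
A {\em $\rho$-approximation algorithm} runs in polynomial time and returns a spanning tree of weight at least $\rho$ times the optimum.

The case of unit weights, known as MIST, is already NP-hard, as it generalizes the Hamiltonian path problem.
Prieto and Sloper~\cite{PS03} and Salamon and Wiener~\cite{SW08} approximated it within $1/2$.
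The ratio was later raised to $3/5$~\cite{KS15}, $2/3$~\cite{LCW14}, $3/4$~\cite{LZ14} and $13/17$~\cite{CHW16}.

For arbitrary weights, Salamon~\cite{Sal09} obtained the ratio $1/(2\Delta-3)$ on graphs of maximum degree $\Delta$,
and Knauer and Spoerhase~\cite{KS15} obtained $1/(3+\epsilon)$ on all graphs, both by local search.
Chen {\it et al.}~\cite{CLW19} then bounded the optimum by the weight of a matching and derived two algorithms from this bound.
The first is a $1/2$-approximation for all graphs; it enlarges the matching to a forest in stages, merging components and repairing the cycles that arise.
The second is a $7/12$-approximation for claw-free graphs, that is, graphs with no induced $K_{1,3}$.
Its analysis involves a reduction rule, six types of components, and dozens of cases.
Biniaz~\cite{Bin22} gave a shorter argument with ratio $3/5-\epsilon$, for those claw-free graphs that have no vertex of degree $2$.
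In a recent preprint, Zhang and Zhang~\cite{ZZ26} reach $7/10$ on all graphs.
They use concave optimization over the spanning tree polytope, maximum-entropy rounding, real stable polynomials,
an inequality certified by interval computations, and derandomization by determinants.

In this paper, we reprove both guarantees of \cite{CLW19} with different algorithms, which are deterministic and combinatorial.
We first observe that the problem can be solved exactly on any vertex set $U$ that induces a subgraph of maximum degree at most $1$.
Taking for $U$ the leaves of a depth-first-search tree gives the ratio $1/2$ in a few lines (Section~\ref{sec:half}).
Taking for $U$ the leaves of two trees that are grown side by side gives $2/3>7/12$, with no assumption on the graph (Section~\ref{sec:twothirds}).
This is below the ratio of \cite{ZZ26}; the contribution here is the simplicity of the proofs.

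Several ingredients come from earlier work.
The independence of the leaves of a depth-first-search tree is a standard tool for MIST~\cite{SW08,FGS13}.
Degree constraints on an independent set are a classical application of matroid intersection~\cite{BCG88},
and Lemma~\ref{lem:exact} is a variant of that application; see also \cite{FGS13,HK23} on making prescribed vertices internal.
Lemma~\ref{lem:matching} is the matching bound of \cite{CLW19}, which we prove again.
The rotation of a path is due to P\'osa~\cite{Pos76}, and similar exchanges occur in the local searches of \cite{Sal09,KS15}.
What we add is the pair of trees in Lemma~\ref{lem:pair}, and the way in which the trees compensate for each other's leaves.

\section{The $1/2$-approximation algorithm}
\label{sec:half}
Let $n=|V|$ and $m=|E|$. We assume $n\ge 3$, since otherwise no vertex can be internal.
The weight of a set is the sum of the weights of its elements.
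Throughout, $T^*$ is a fixed optimal tree and $I^*$ is the set of its internal vertices, so that $w(T^*)=w(I^*)$.

We use the weighted matroid intersection algorithm~\cite{Law75,Edm79}:
given two matroids on the same rationally weighted ground set, each with a polynomial-time independence test,
it finds in polynomial time a set of maximum weight that is independent in both.

\begin{lemma}
\label{lem:exact}
Suppose that every vertex of $U\subseteq V$ has at most one neighbor in $U$.
Then a spanning tree $T_U$ with $w(T_U)\ge w(I^*\cap U)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
For each $u\in U$ fix an edge $e_u$ at $u$: the edge to its neighbor in $U$ if there is one, and any edge otherwise.
Let $F=\{e_u\mid u\in U\}$. The only edge of $F$ at $u\in U$ is $e_u$, so $F$ is acyclic.
Let $D_u$ be the set of the other edges at $u$.
An edge of $D_u$ has its second end outside $U$, so these sets are disjoint.
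Give each edge of $D_u$ the weight $w(u)$.

Call $J\subseteq\bigcup_{u\in U}D_u$ {\em feasible} if $F\cup J$ is acyclic and $|J\cap D_u|\le 1$ for all $u\in U$.
The first condition defines a graphic matroid (contract $F$), and the second a partition matroid.
We can therefore compute a feasible set $J$ of maximum weight. Extend $F\cup J$ to a spanning tree $T_U$.
Every $u$ with $J\cap D_u\ne\emptyset$ is internal in $T_U$, so $w(T_U)\ge w(J)$.

It remains to exhibit a feasible set of weight $w(I^*\cap U)$.
Start from $T^*$. While some $e_u$ is missing from the tree, add it, and delete the other edge at $u$ on the resulting cycle.
The deleted edge lies in $D_u$, so no edge of $F$ is lost and no degree in $U$ decreases.
The final tree thus contains $F$, and also an edge of $D_u$ for each $u\in I^*\cap U$.
One such edge for each of these vertices forms the required set.
\end{proof}

The algorithm {\sc TwoTrees} takes a path $P$ that cannot be extended at either end.
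It computes a depth-first-search tree $T$, where the search begins by walking along $P$ from one end to the other.
With $U$ the set of leaves of $T$, it returns the heavier of $T$ and $T_U$.

\begin{theorem}
\label{thm:half}
{\sc TwoTrees} approximates MwIST within the ratio $1/2$.
\end{theorem}
\begin{proof}
Every edge of $G$ joins a vertex to one of its ancestors in $T$, so of two adjacent leaves one must be the root.
All neighbors of the root lie on $P$. Hence the only possible edge inside $U$ joins the two ends of $P$, and Lemma~\ref{lem:exact} applies.
It gives
\[
w(T)+w(T_U)\ \ge\ w(V\setminus U)+w(I^*\cap U)\ \ge\ w(T^*),
\]
and so one of the two trees weighs at least $w(T^*)/2$.
\end{proof}

\section{A $2/3$-approximation algorithm for all graphs}
\label{sec:twothirds}
In the last proof $U$ spanned at most one edge, whereas Lemma~\ref{lem:exact} allows it to span a whole matching.
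This leaves room for the leaves of two trees.
We use a matching of $G$ to control which vertices can be leaves in both.

A vertex of degree $1$ in $G$ is never internal, so we set its weight to $0$.
For a matching $M$, let $V(M)$ be the set of vertices it covers; the two ends of an edge of $M$ are {\em mates}.
Edmonds' algorithm~\cite{Edm65} finds a maximum weight matching of an edge-weighted graph in polynomial time.
With the weight $w(u)+w(v)$ on each edge $\{u,v\}$, it maximizes $w(V(M))$.

\begin{lemma}
\label{lem:matching}
If $r$ is a leaf of $T^*$, then some matching of $G-r$ covers $I^*$.
\end{lemma}
\begin{proof}
Root $T^*$ at $r$. Go through $I^*$ from the top down, and match each vertex that is still uncovered to one of its children.
Such a child exists because the vertex is internal, and it is uncovered because it has not been processed yet.
The root is never used.
\end{proof}

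\begin{lemma}
\label{lem:pair}
Given $r\in V$ and a matching $M$ of $G-r$, we can compute in $O(n^2)$ time two spanning trees $T_1,T_2$ of $G$
whose sets $L_1,L_2$ of leaves other than $r$ satisfy the following:
\begin{itemize}
\parskip=0pt
\item[{\rm (a)}] every vertex of $L_1\cup L_2$ has at most one neighbor in $L_1\cup L_2$;
\item[{\rm (b)}] every vertex of $L_1\cap L_2$ is uncovered by $M$ or has degree $1$ in $G$.
\end{itemize}
\end{lemma}
\begin{proof}
We grow $T_1$ and $T_2$ on a common vertex set $S$, starting from $S=\{r\}$.
A {\em branch} is a path $P=v_1\cdots v_t$ in $G-S$, with $t\ge 1$, whose first vertex has a neighbor in $S$. Its {\em tip} is $v_t$.
Its {\em rotation} is the following branch on the same vertices:
\[
P'=\begin{cases}
v_t v_{t-1}\cdots v_1 & \text{if $v_t$ has a neighbor in $S$,}\\
v_1\cdots v_j\,v_t v_{t-1}\cdots v_{j+1} & \text{otherwise, where $v_j$ is the first neighbor of $v_t$ on $P$.}
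\end{cases}
\]

While $S\ne V$, perform the following round.
\begin{enumerate}
\parskip=0pt
\item Let $P$ consist of a vertex outside $S$ that has a neighbor in $S$, followed by its mate if it has one.
\item While the tip of $P$ or of $P'$ has a neighbor $x\notin S\cup V(P)$, append $x$ to that branch, followed by the mate of $x$ if it has one,
and call the result $P$.
\item Attach $P$ to $T_1$ and $P'$ to $T_2$, each by an edge from its first vertex to $S$. Add $V(P)$ to $S$.
\end{enumerate}
Mates always enter together, so a mate is unused when it is needed and $P$ remains a branch.
In all there are fewer than $n$ rounds and fewer than $n$ extensions.
Each step, including one pass of the loop in Step 2, takes $O(n)$ time.

Every vertex of an attached branch except its tip is internal in the tree receiving that branch.
So $L_1$ consists of tips of the attached branches $P$, and $L_2$ of tips of their rotations $P'$.
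By Step 2, neither of the two tips of a round is adjacent to a vertex of a later round.
Adjacent tips therefore belong to the same round, which proves (a).

A vertex $v\in L_1\cap L_2$ is the tip of both $P=v_1\cdots v_t$ and $P'$ in its round.
In the first case of the definition of $P'$ this means that $t=1$, so $v$ has no mate.
In the second it means that $j=t-1$, so $v_{t-1}$ is the only neighbor of $v$ among $r$ and the vertices of this and earlier rounds.
As $v$ has no neighbor in later rounds, its degree in $G$ is $1$. This proves (b).
\end{proof}

The algorithm {\sc ThreeTrees} does the following for every $r\in V$.
It computes a matching $M$ of $G-r$ that maximizes $w(V(M))$, then the trees $T_1,T_2$ of Lemma~\ref{lem:pair},
and then the tree $T_U$ of Lemma~\ref{lem:exact} for $U=L_1\cup L_2$, which is possible by (a).
It returns the heaviest of all the trees found.

\begin{theorem}
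\label{thm:twothirds}
{\sc ThreeTrees} approximates MwIST within the ratio $2/3$.
\end{theorem}
\begin{proof}
The running time is polynomial. Consider an iteration in which $r$ is a leaf of $T^*$.
By Lemma~\ref{lem:matching}, $w(V(M))\ge w(T^*)$.
By (b), every vertex of $V(M)$ of positive weight is internal in at least one of $T_1$ and $T_2$.
Every vertex of $I^*\setminus U$ is internal in both, since $r\notin I^*$.
Now $w(T_1)+w(T_2)$ equals the weight of the vertices internal in at least one of these trees plus the weight of those internal in both.
Hence
\[
w(T_1)+w(T_2)+w(T_U)\ \ge\ w(V(M))+w(I^*\setminus U)+w(I^*\cap U)\ \ge\ 2\,w(T^*),
\]
and one of the three trees weighs at least $2w(T^*)/3$.
\end{proof}

Since $2/3>7/12$, the second theorem of \cite{CLW19} is a special case.

\begin{corollary}
On claw-free graphs, MwIST can be approximated within $7/12$ in polynomial time.
\end{corollary}

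\section{Concluding remarks}
Each of the two guarantees of Chen {\it et al.}~\cite{CLW19} follows from one inequality on the total weight of two or three trees,
and claw-freeness is not needed for either.

We have not optimized running times, and {\sc ThreeTrees}, which tries every root, is slower than the algorithms of \cite{CLW19}.
For the ratio $1/2$, however, their bound $O(n\min\{m\log n,n^2\})$, the cost of one weighted matching, can be kept, and matroid intersection avoided.
Let $M$ maximize $w(V(M))$ over all matchings of $G$.
Let $z$ be an uncovered vertex or, if $M$ is perfect, a lightest vertex.
Then $w(V(M)\setminus\{z\})\ge w(T^*)$, by Lemma~\ref{lem:matching} in the first case and because $T^*$ has a leaf in the second.
Add a new vertex $r$ adjacent only to $z$, apply Lemma~\ref{lem:pair}, and delete $r$ from both trees.
The deletion changes only the degree of $z$, so (b) gives $w(T_1)+w(T_2)\ge w(T^*)$.

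We leave open whether a few more trees of this kind can match or exceed the ratio $7/10$ of \cite{ZZ26}.

\end{document}
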